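\documentclass{amsart}

\title[Bounded stabilization for splitting 4-manifolds]{Bounded stabilization for splitting\\ and cancellation of 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\iso}{\cong}
\newcommand{\longra}{\longrightarrow}
\newcommand{\gens}[1]{\langle #1 \rangle}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}

\begin{document}

\begin{abstract}
A free product decomposition of the fundamental group of a closed oriented 4-manifold comes from a connected sum once enough copies of $S^2\times S^2$ are added.
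Already for a free product of two finite groups, some copies may be needed.
We prove that, for any free product $G$ of finitely many finite and infinite cyclic groups, a number of copies depending only on $G$ is enough, up to $s$-cobordism.
The same holds for stable embeddings of incompressible 3-manifolds.
We also obtain a cancellation theorem: stably homeomorphic 4-manifolds with group $G$ and equal Euler characteristics become $s$-cobordant after a bounded number of stabilizations.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns how much stabilization the stable topology of 4-manifolds really requires.
Our 4-manifolds are topological, closed, connected and oriented, and all equivalences between them preserve orientation.
Write
\[
X(r) ~:=~ X \# r(S^2\times S^2).
\]
We call $X$ and $X'$ \textbf{stably homeomorphic} if $X(r)$ is homeomorphic to $X'(r')$ for some $r$ and $r'$.
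Many questions can be answered stably by a bordism computation \cite{Kreck}.
Such an argument gives no control of $r$, which counts the handles of an unknown 5-manifold.

Kneser's conjecture in dimension four is a basic example.
It asks if a free product decomposition of $\pi_1(X)$ is induced by a connected sum.
Hillman proved this after adding complex projective planes \cite{Hillman}, and Kreck--L\"uck--Teichner proved it for some $X(r)$ \cite{KLT}.
They also showed that $r=0$ can fail, even up to homotopy equivalence, when the group is a free product of two finite groups \cite{KLT2}.
Khan--Smith gave criteria for realizing an injective amalgam by an incompressible 3-manifold in some $X(r)$ \cite{KS}.

Bounds on stabilization come from cancellation theorems.
These are known for finite groups \cite{HK}, for $\Z$ \cite{HT}, for virtually polycyclic groups \cite{CS}, and in sharper form for virtually abelian groups \cite{Khan}.
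All rest on stable range theory for Noetherian rings.
But a nontrivial free product other than $\Z/2*\Z/2$ contains a nonabelian free group, so its group ring is not Noetherian.
For groups of this size, existing results assume the unstable algebra as a hypothesis.
Krushkal--Lee split a 4-manifold with free fundamental group up to $s$-cobordism if its intersection form is extended from $\Z$ \cite{KL}.
Hambleton's stability range for certain right-angled Artin groups starts from an isometry of quadratic 2-types \cite{Hambleton}.
See \cite{Nicholson} for the general problem of cancellation bounds.

We obtain bounds with no hypothesis on the manifold, for the class of groups in which the counterexamples of \cite{KLT2} occur.
Throughout,
\begin{equation}\label{eqn:G}
G ~=~ G_1 * \cdots * G_m * \gens{g_1} * \cdots * \gens{g_n},
\qquad G_i \text{ finite}, \quad \gens{g_j}\iso\Z.
\end{equation}

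\subsection{Splitting results}

\begin{thm}\label{thm:main}
There is an integer $k=k(G)$ with the following property.
If $X$ is a 4-manifold with fundamental group $G$, then $X(k)$ is $s$-cobordant to a connected sum
\[
X_0 \# X_1 \# \cdots \# X_m \# n(S^1\times S^3)
\]
that induces \eqref{eqn:G}, where $\pi_1(X_0)=1$ and $\pi_1(X_i)=G_i$ for $i \geqslant 1$.
\end{thm}

The bound must depend on the group, as sums of the examples of \cite{KLT2} show.

\begin{prop}
If $G$ is the free product of $j$ copies of $(\Z/2)^2*(\Z/3)^2$, then $k(G)\geqslant j$.
\end{prop}

\begin{proof}
The group $(\Z/2)^2*(\Z/3)^2$ has a presentation of deficiency $-1$ \cite{HLM}.
Let $X$ be the sum of $j$ copies of the boundary of a 5-dimensional thickening of this presentation.
Then $\chi(X)=2j+2$, and $[X]$ vanishes in $H_4(G)$.
So each summand $X_i$ with group $(\Z/p)^2$ has $[X_i]=0$ in $H_4(G_i)$.
Hence the 3-dimensional subspace $H^2(G_i;\F_p)$ of $H^2(X_i;\F_p)$ is isotropic, and $\chi(X_i)\geqslant 2-4+6=4$.
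There are $2j$ such summands, so $\chi(X(k))\geqslant 4j+2$.
\end{proof}

\subsection{Cancellation results}

Next we extend the Hambleton--Kreck cancellation theorem to free products, at the cost of a larger constant.

\begin{thm}\label{thm:cancel}
There is an integer $k'=k'(G)$ with the following property.
If $X$ and $X'$ are stably homeomorphic 4-manifolds with fundamental group $G$ and $\chi(X)=\chi(X')$, then $X(k')$ and $X'(k')$ are $s$-cobordant.
\end{thm}

So for these groups, which include the modular group $\Z/2*\Z/3$, Kreck's stable classification becomes an $s$-cobordism classification after boundedly many stabilizations.
The embedding theorems of \cite{KS} also become uniform.

\begin{cor}\label{cor:embed}
Fix an injective amalgam $G=\G_-*_{\G_0}\G_+$ and a closed connected oriented 3-manifold $Y$ with $\pi_1(Y)=\G_0$.
There is an integer $k''$ with the following property.
If $\pi_1(X)=G$ and some $X(r)$ contains a bicollared copy of $Y$ inducing the amalgam, then so does some manifold $s$-cobordant to $X(k'')$.
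\end{cor}

The conclusions are $s$-cobordisms because Freedman's theory is not available for $G$.
We apply it only to the factors.

The main work is to split the intersection form on $\pi_2(X)$ along the Bass--Serre tree.
Section~\ref{sec:field} gives a reduction process over a field, which borrows two hyperbolic planes at each step and then returns them.
It is in the spirit of Bergman's coproduct theorem \cite{Bergman} and of the tree arguments of Waldhausen \cite{Waldhausen} and Cappell \cite{Cappell}.
Section~\ref{sec:lattices} lifts the process to $\Z_p$ through a chain of neighboring lattices, an idea going back to M~Kneser \cite{Kneser} and Seshadri \cite{Seshadri}.
Since the borrowed planes are returned, the length of the chain does not matter.
The primes are then assembled by strong approximation.
Section~\ref{sec:proofs} passes to manifolds.

\section{Splittings of forms over a field}\label{sec:field}

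\subsection{Forms and shifts}

Let $A$ be $\Z$, the $p$-adic integers $\Z_p$, or a field.
A \textbf{form} over $A$ is a left $A[G]$-module $M$ with the following data.
There is an invariant symmetric $A$-bilinear pairing $b$.
For each involution $\tau\in G$ there is a quadratic function $q_\tau: M\longra A$ with polar form $b(x,\tau y)$, and $q_{g\tau g^{-1}}(gx)=q_\tau(x)$.
For given $x$ and $y$, almost all $b(x,gy)$ and $q_\tau(x)$ must vanish.
Since $2q_\tau(x)=b(x,\tau x)$, the functions $q_\tau$ are extra data only in characteristic two.
The associated hermitian pairing is
\[
h(x,y) ~:=~ \textstyle\sum_g b(x,gy)\,g.
\]
The symbol $\perp$ always refers to $h$.
The module $\pi_2(X)$ is a form over $\Z$, with $q_\tau$ the coefficient of $\tau$ in Wall's self-intersection number.

If $P$ is a symmetric bilinear $A$-module, write $P[G]$ for the orthogonal sum of copies $gP$.
The hyperbolic plane over $A$ is $H$.
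An $A$-submodule $P\subset M$ is \textbf{scalar} if $b(P,gP)=0$ for all $g\neq1$ and $q_\tau(P)=0$ for all $\tau$.
A \textbf{self-intersection} of $x\in M$ is an element $\mu=\sum\mu_g g$ of $A[G]$ with
\[
\mu_1=0, \qquad \mu_g+\mu_{g^{-1}}=b(x,gx) \text{ for } g\neq1, \qquad \mu_\tau=q_\tau(x).
\]
One always exists.
A \textbf{pair} is a basis $(e,f)$ of a scalar plane with $b(e,e)=0$ and $b(e,f)=1$.
It is \textbf{hyperbolic} if $b(f,f)=0$.
If $e$ is scalar and isotropic, $h(x,e)=1$, and $\mu$ is a self-intersection of $x$, then $(e,x-\mu e)$ is a pair.

Let $T$ be the Bass--Serre tree of the graph of groups that has a central vertex with trivial group, one edge leading to each $G_i$, and one loop for each $g_j$.
So $T$ has a vertex $o$ with trivial stabilizer and neighbors $v_i$ with stabilizers $G_i$.
The \textbf{basic edges} $[o,v_i]$ and $[o,g_jo]$ represent the orbits of edges, and $G$ acts freely on the set of unoriented edges.
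Each involution fixes exactly one vertex.

A \textbf{splitting} of a form $M$ is a $b$-orthogonal decomposition $M=\bigoplus_t M_t$ into finitely generated $A$-modules, indexed by the vertices of $T$, with $gM_t=M_{gt}$ and with $q_\tau(M_t)=0$ whenever $\tau t\neq t$.
We say that a subset of $M_t$ \emph{lies at $t$}.

Suppose $P$ is scalar, lies at $t$, and $b|P$ is nonsingular.
Then $M=P[G]\perp P^\perp$, and the splitting restricts to $P^\perp$.
Given a neighbor $t'$ of $t$, keep the splitting of $P^\perp$ and place each $gP$ at $gt'$.
We call this change of splitting a \textbf{shift} of $P$ across $[t,t']$.
Two splittings are \textbf{equivalent} if they are joined by finitely many shifts.
Thus $P$ can be moved to any vertex within an equivalence class.

For an oriented edge $\eps$, let $T_\eps$ be the half-tree into which it points.
For $x=\sum x_t$, put
\[
x_\eps ~:=~ \textstyle\sum_{t\in T_\eps}x_t, \qquad\qquad c_\eps(x,y) ~:=~ b(x_\eps,y) ~=~ b(x_\eps,y_\eps).
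\]
Note that $q_\tau$ vanishes on any vector whose support is disjoint from its $\tau$-translate.
It follows that
\begin{align}
b(x_t,y) &~=~ b(x,y)-\textstyle\sum_\eps c_\eps(x,y), \label{eqn:div}\\
q_\tau(x_t) &~=~ q_\tau(x)-\textstyle\sum'_\eps c_\eps(x,\tau x) \qquad\text{if } \tau t=t. \label{eqn:qdiv}
\end{align}
The first sum is over the edges leaving $t$.
The second is over any set of representatives for the $\tau$-orbits of these edges.

\subsection{Isotropic submodules}
For the rest of this section, $A=\Bbbk$ is a field.

\begin{prop}\label{prop:field}
Let $M$ be a form with a splitting, and let $C\iso H^2$ lie at $o$.
Let $Z\subset K\subset C^\perp$ be submodules with $Z$ finitely generated, $b(Z,K)=0$, and all $q_\tau(Z)=0$.
Then there is an equivalent splitting for which $C$ lies at $o$ and $c_\eps(Z,K)=0$ for all $\eps$.
\end{prop}

This is proven after a lemma.
The orthogonal complement of any pair $(e,f)$ is canonically isometric to $e^\perp/\Bbbk[G]e$.
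So a splitting $\rho$ of this quotient gives a splitting of $M$, once we place the plane of $(e,f)$ at some vertex.
Write $[\rho,f]$ for its equivalence class.

\begin{lem}\label{lem:dual}
Suppose that some hyperbolic pair lies at a vertex of $\rho$.
Then $[\rho,f]=[\rho,f']$ for any pairs $(e,f)$ and $(e,f')$.
\end{lem}

\begin{proof}
Let $N$ be the complement of $(e,f)$.
Let $a\in N_t$, and choose a self-intersection $\mu$ of $a$ supported on the stabilizer of $t$.
Replacing $f$ by $f+a-\mu e$ replaces $x\in N$ by $x-h(x,a)e$.
If the plane is placed at $t$, no vertex module changes.
Call this operation \emph{adding $a$}.
By adding the components of $f'-f$ in turn, we reduce to the case $f'=f-\theta e$.

The coefficient $\theta_1$ does not affect the plane.
Since $f$ and $f'$ are scalar, the rest of $\theta$ is a sum of terms $\kappa(g-g^{-1})$ with $\kappa\in\Bbbk$.
Let $(u,u')$ be the given hyperbolic pair.
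Adding the classes of $u$, $\kappa gu'$, $-u$, $-\kappa gu'$ in turn changes $f$ to $f-\kappa(g-g^{-1})e$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:field}]
Restrict each $c_\eps$ to $Z\times K$.
There it changes sign when $\eps$ is reversed.
For $\zeta\in Z$, we have $c_\eps(\zeta,K)=0$ unless $\eps$ separates the support of $\zeta$.
Since $Z$ is finitely generated and edge stabilizers are trivial, each $c_\eps$ has finite rank.
We induct on the sum of these ranks over the basic edges.

Suppose $c_\eps(\zeta,K)\neq0$ for some $\zeta\in Z$ and some $\eps$.
For this $\zeta$ there are finitely many such edges, so some vertex $v$ meets exactly one of them.
Call it $\eps$, oriented away from $v$.
Put $w:=-\zeta_v\in C^\perp$ and $\ell:=b(w,-)$.
By \eqref{eqn:div}, $\ell=c_\eps(\zeta,-)$ on $K$.
If $g\neq1$ fixes $v$, then
\[
b(w,gw) ~=~ -c_\eps(\zeta,g\zeta) ~=~ -c_{g^{-1}\eps}(\zeta,g^{-1}\zeta) ~=~ 0.
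\]
Also $q_\tau(w)=0$, by \eqref{eqn:qdiv} with representatives other than $\eps$.
So $w$ is scalar, and $b(w,w)=-\ell(\zeta)$.

If $\ell(\zeta)\neq0$, shift the line of $w$ across $\eps$.
This replaces $c_\eps(x,y)$ by $c_\eps(x,y)-\ell(x)\ell(y)/\ell(\zeta)$, which has smaller rank, and it does not affect the other orbits of edges.
So from now on assume $\ell(\zeta)=0$.

\emph{Step 1: choice of a dual vector.}
We claim there are $\eta\in K$ and an orientation $\delta$ of $\eps$ such that
\begin{equation}\label{eqn:eta}
\ell(\eta)=1, \qquad\qquad \ell(g\eta)=0 \quad\text{if } g\neq1 \text{ and } \eps\subset gT_\delta,
\end{equation}
and such that $\eta\in Z$ unless $\ell(Z)=0$.
Take $y\in K$ with $\ell(y)\neq0$, in $Z$ if possible.
Among the finitely many $g_0$ with $\ell(g_0y)\neq0$, choose one for which $s:=g_0o$ is farthest from the midpoint of $\eps$.
Let $\eta:=g_0y/\ell(g_0y)$, and orient $\delta$ so that $s\notin T_\delta$.
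If $g\neq1$ and $\eps\subset gT_\delta$, then the path from $gs$ to $\eps$ crosses $g\eps$.
So $gs$ is farther from $\eps$ than $s$ is.
This proves the claim.

Put $a:=\eta_\delta$.
By \eqref{eqn:eta}, $h(a,w)=0$ if $\delta=\eps$, and $h(a,w)=1$ if $\delta=\ol{\eps}$.
If $\ell(Z)=0$, let $\mu$ be any self-intersection of $a$.
Otherwise $\eta\in Z$, and we define
\[
\mu_g ~:=~ c_\delta(\eta,g\eta) \quad\text{if } g\neq1 \text{ and } \eps\subset gT_\delta, \qquad\qquad \mu_g~:=~0 \quad\text{otherwise}.
\]
This is a self-intersection of $a$.
Indeed, $b(a,ga)$ is the sum of $b(\eta_t,g\eta)$ over $t\in T_\delta\cap gT_\delta$.
The two half-trees are disjoint, or nested, or cover $T$.
Since $b(\eta,g\eta)=0$, in each case the sum is $\mu_g+\mu_{g^{-1}}$.
If the fixed vertex of $\tau$ is outside $T_\delta$, then $q_\tau(a)=0=\mu_\tau$.
If it is inside, then $q_\tau(\eta-a)=0$, so $q_\tau(a)=-b(\eta-a,\tau\eta)=\mu_\tau$.

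\emph{Step 2: the new splitting.}
Let $(e_1,f_1),(e_2,f_2)$ be a hyperbolic basis of $C$, and shift $C$ to $v$.
Let $\mu'$ be a self-intersection of $\eta_v$ supported on the stabilizer of $v$.
Define
\[
(e,f,f') ~:=~
\begin{cases}
(w+e_1,\; f_1,\; f_1+a-\mu(w+e_1)) & \text{if } \delta=\eps,\\
(w,\; \eta_v-\mu'w,\; a-\mu w) & \text{if } \delta=\ol{\eps}.
\end{cases}
\]
Both $(e,f)$ and $(e,f')$ are pairs, and the first lies at $v$.
Let $\delta$ run from $u$ to $u'$.
Replace $(e,f)$ by $(e,f')$, placed at $u$.
By Lemma~\ref{lem:dual}, using $(e_2,f_2)$, the new splitting is equivalent to the old one.

\emph{Step 3: the new pairings.}
Subscripts and $c$ continue to refer to the old splitting.
For $x\in K$, put $\lambda_g:=\ell(g^{-1}x)$, so that $h(x,e)=\lambda:=\sum\lambda_gg$.
For each vertex $t$, define
\[
R_t x ~:=~ x-\textstyle\sum_{g\,:\,t\in gT_\delta}\lambda_g\,g\eta.
\]
The $\Bbbk$-linear map $R_t$ preserves both $K$ and $Z$, and $R_{gt}(gx)=gR_tx$.
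We have $R_{u'}x=R_ux-\ell(x)\eta$.
The maps at the two ends of an edge agree if the edge is not a translate of $\eps$.

Let $x\in Z$ and $y\in K$.
The component of $x$ orthogonal to $(e,f')$ is $x-\lambda f'$ modulo $\Bbbk[G]e$.
Its part at $t$ is represented by $(R_tx)_t$, plus a combination of translates of $f_1$ when $\delta=\eps$, and likewise for $y$.
So the complement of $(e,f')$ contributes $b((R_tx)_t,R_ty)$ to the pairing of $x$ with $y$ at $t$.
The plane of $(e,f')$ contributes, at $u$,
\begin{multline}\label{eqn:plane}
\ell(x)\,b(f',y)+b(f',x)\,\ell(y)-b(f',f')\,\ell(x)\ell(y)\\
=~ c_\delta(R_ux,R_uy)-c_\delta(R_{u'}x,R_{u'}y).
\end{multline}
If $\ell(Z)\neq0$, this equality holds because $b(f',y)=c_\delta(\eta,R_uy)$ on $K$ and $b(f',f')=c_\delta(\eta,\eta)$.
If $\ell(Z)=0$, both sides equal $c_\delta(\eta,x)\ell(y)$.

For an oriented edge $\gamma$, define $c'_\gamma(x,y):=c_\gamma(R_tx,R_ty)$.
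Here $t:=gu'$ if $\gamma$ is $g\delta$ or its reverse, and $t$ is either end of $\gamma$ otherwise.
By \eqref{eqn:div} and \eqref{eqn:plane}, minus the sum of $c'_\gamma(x,y)$ over the edges leaving a vertex is the new pairing of $x$ with $y$ at that vertex.
Also $c'_\gamma(x,y)=0$ for almost all $\gamma$, since $R_tx$ takes finitely many values.
A finitely supported flow on a tree is determined by its sums at the vertices.
Therefore the $c'_\gamma$ are the edge pairings of the new splitting.

Each $c'_\gamma$ is a pullback of $c_\gamma$, so no rank increases.
By \eqref{eqn:eta}, $R_{u'}$ maps $K$ into the kernel of the nonzero functional $\ell=c_\eps(\zeta,-)$.
So the rank at $\delta$ strictly decreases.

\emph{Step 4: return of $C$.}
If $\delta=\ol{\eps}$, then $C$ still lies at $v$.
Suppose $\delta=\eps$, so $u=v$.
The vector $w$ is orthogonal to $(e,f')$, so it still lies at $v$.
Hence so does the pair $(e_1,f')$, as $e_1=e-w$.
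By Lemma~\ref{lem:dual}, we may replace this pair by $(e_1,f_1)$.
On $e_1^\perp\supset K$, the edge pairings depend only on the splitting of $e_1^\perp/\Bbbk[G]e_1$, so they do not change.
Finally, shift $C$ back to $o$.
\end{proof}

\section{Splittings of lattices}\label{sec:lattices}

For each $i$, fix a unimodular $\Z$-lattice $V_i$ with an isometric $G_i$-action, such that $b(x,\tau x)$ is even for each involution $\tau\in G_i$.
Let $V$ be the orthogonal sum of the induced forms $\Z[G]\otimes_{\Z[G_i]}V_i$.

\begin{thm}\label{thm:algebra}
There is an integer $k$, depending only on $G$ and the $V_i$, with the following property.
Let $L$ be a form over $\Z$ such that $L\perp S[G]\iso V\perp S'[G]$ for some unimodular $\Z$-lattices $S$ and $S'$.
Then $L\perp H^k[G]$ has a splitting.
\end{thm}

Fix such an $L$ for this section.
It is finitely generated over $\Z[G]$ and free over $\Z$.
Each $L_p:=L\otimes\Z_p$ is its own dual in $L\otimes\Q_p$.
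A splitting $\bigoplus W_t$ of a form over $\Q$ or $\Q_p$ \textbf{splits} a subgroup $M$ if $M=\bigoplus(M\cap W_t)$.
For the classical facts on quadratic forms used below, see \cite{Lam} and \cite{MH}.

\subsection{Rational version}

\begin{lem}\label{lem:rational}
Let $k_1:=\sum_i(2+\operatorname{rank}V_i)$.
Over $\Q$, the form $L\perp H^{k_1}[G]$ is isometric to $V\perp B[G]$ for some nonsingular quadratic space $B$.
\end{lem}

\begin{proof}
Work over $\Q$.
After adding $-S$ to both sides, $M:=L\perp H^r[G]$ has a splitting with $V_i$ at $v_i$.
Let $Z$ be the standard Lagrangian of $H^r[G]$, and let $K:=Z^\perp=L\oplus Z$.
Apply Proposition~\ref{prop:field} to $M\perp H^2[G]$, and discard the last summand.
By \eqref{eqn:div}, the components of elements of $Z$ are now orthogonal to $K$, and conversely.
So the new splitting splits both $Z=K^\perp$ and $K$.
Hence $L\iso K/Z$ has a splitting with vertex spaces $K_t/Z_t$.

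Write $W_i$ for the one at $v_i$.
Tensoring $Z$ along the retraction $G\longra G_i$ shows that $Z_{v_i}$ is stably free over $\Q[G_i]$, hence free.
Shifts change a vertex space only by scalar summands.
So we obtain an isometry
\[
W_i\perp H^d[G_i] ~\iso~ V_i\perp(D\perp H^{d'})[G_i]
\]
with $D$ anisotropic.
Comparing dimensions gives
\[
2|G_i|(d-d') ~=~ |G_i|\dim D-\dim W_i+\dim V_i.
\]
By Meyer's theorem, either $\dim D\leqslant4$ or $D$ is definite.
In the second case, comparing signatures gives $|G_i|\dim D\leqslant\dim W_i+\dim V_i$.
In both cases $d-d'\leqslant 2+\dim V_i$.
By Witt cancellation over $\Q[G_i]$, the sum of $W_i$ with $2+\dim V_i$ hyperbolic planes has the form $V_i\perp B_i[G_i]$.
\end{proof}

\subsection{Local version}
Fix a prime $p$.
Put $W:=L\otimes\Q_p$.
Let $\La$ be $H^2[G]$ over $\Z_p$, and put $C:=\La\otimes\Q_p$.

\begin{prop}\label{prop:local}
Extend any splitting of $W$ to $W\perp C$ by placing $H^2$ at $o$.
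The result is equivalent to a splitting that splits $L_p\perp\La$.
\end{prop}

This is proven after two lemmas.
Let $\beta$ be $b$ or $pb$.
A \textbf{lattice} is a finitely generated $\Z_p[G]$-submodule that spans the ambient space.
It is \textbf{$\beta$-integral} if $\beta(x,y)\in\Z_p$ and $\beta(x,\tau x)\in2\Z_p$ on it.
This can be checked on a set of $\Z_p$-generators.
If $M$ is split and $\beta$-integral, then $(M/pM,\beta)$ is a form over $\F_p$ with a splitting.

\begin{lem}\label{lem:hensel}
Let $M$ be a split $\beta$-integral lattice.
Every shift of $M/pM$ lifts to a shift of $M$.
\end{lem}

\begin{proof}
Lift a basis of the scalar subspace to a column $x$ of vectors in $M_t$.
Its hermitian Gram matrix is $D+N+N^*$, where $D$ is invertible over $\Z_p$, and $N\equiv0$ modulo $p^j$ with $j=1$.
Replace $x$ by $(1-ND^{-1})x$.
The new Gram matrix has the same shape, with $j$ doubled.
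The stabilizer of $t$ is finite, so the process converges in $M_t$ to a basis of a unimodular scalar submodule.
\end{proof}

A \textbf{frame} of $M$ is a $\beta$-hyperbolic basis $(e_1,f_1,e_2,f_2)$ of a copy of $H^2$ in $M_o$.
Each vector of $W\perp C$ has a $W$-part and a $C$-part.

\begin{lem}\label{lem:step}
Let $M=(M\cap W)\perp(M\cap C)$ be a split $\beta$-integral lattice, with a frame whose $W$-parts lie in $pM$.
Let $Z\subset K\subset M\cap W$ be finitely generated submodules with $\beta(Z,K)\subset p\Z_p$ and $\beta(z,\tau z)\in2p\Z_p$ for all $z\in Z$.
Then there is an equivalent splitting such that:
\begin{enumerate}
\item it splits $M$;
\item $\beta(z_\eps,x)\in p\Z_p$ for all $z\in Z$, all $x\in K$, and all edges $\eps$;
\item $M$ has a frame that is congruent to the old one modulo $pM$ and whose $W$-parts lie in $p^2M$.
\end{enumerate}
\end{lem}

\begin{proof}
The frame is orthogonal to $K$ modulo $p$.
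Apply Proposition~\ref{prop:field} to $M/pM$, and lift the shifts by Lemma~\ref{lem:hensel}.
This gives (1) and (2).
The old frame is congruent modulo $pM$ to four vectors in the new $M_o$.
Their Gram matrix is hyperbolic modulo $p$, with diagonal entries in $2p\Z_p$.
By Hensel's lemma we may take them to be a frame $(e_i,f_i)$.

It remains to improve the $W$-parts.
For $e$ isotropic and $a\in e^\perp$, recall the Eichler transformation, here formed with respect to $\beta$:
\begin{equation}\label{eqn:Eichler}
E(e,a)(x) ~:=~ x+h(x,e)a-h(x,a)e-\tfrac12h(x,e)h(a,a)e.
\end{equation}
Write the $W$-part of $e_1$ as $px$ with $x\in M\cap W$.
Let $a$ be the projection of $x$ to the orthogonal complement of the frame.
Then $a\equiv x$ modulo $pM$.
The isometry $E(f_1,-pa)$ preserves $M$, is the identity modulo $pM$, and fixes $f_1,e_2,f_2$.
It moves $e_1$ to a vector with $W$-part in $p^2M$.
Apply it to the splitting and the frame.
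The new splitting is equivalent to the old one, by Lemma~\ref{lem:dual} over $\Q_p$.
Now treat the other three vectors in the same way.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Let $\La'\supset\La$ be obtained by dividing the first vector of each standard hyperbolic pair by $p$.
Then $\La$ is self-dual for $b$, and $\La'$ is self-dual for $pb$.
So $\La$ splits off orthogonally from any $b$-integral lattice containing it, and likewise for $\La'$ and $pb$.
Call $(e_i,f_i)$ \emph{adapted} if the $C$-parts of the $e_i$ lie in $p\La'$ and generate $p\La'/p\La$, while those of the $f_i$ lie in $\La$ and generate $\La/p\La'$.

Consider the following property of a finitely generated submodule $K\subset L_p$.
\begin{quote}
$(*)$ Some equivalent splitting splits a $b$-integral lattice $M\supset K+\La$ that has an adapted frame with $W$-parts in $pM$.
\end{quote}
It holds for $K=p^jL_p$ with $j$ large: take the sum of $\La$ with a small split lattice in $W$.
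If it holds for $K=L_p$, then $M=L_p\perp\La$ by self-duality, and we are done.
So it suffices to pass from $K$ to $K+Y$, where $Y=\Z_p[G]y$ with $y\in L_p$ and $py\in K$.
Write $Y_t$ for the projection of $Y$ to the vertex $t$.

First apply Lemma~\ref{lem:step} to $M$ and $b$, with the submodules $pY\subset K$.
The frame $(e_i,f_i)$ remains adapted, its $W$-parts now lie in $p^2M$, and
\[
c_\eps(Y,K)\subset\Z_p, \qquad\qquad c_\eps(Y,Y)\subset p^{-1}\Z_p.
\]
Define the split lattice
\[
M' ~:=~ M+\textstyle\sum_i\Z_p[G]\,p^{-1}e_i+\sum_tY_t ~=~ M+\La'+\sum_tY_t.
\]
We check that it is $pb$-integral.
This is clear for $M+\La'=(M\cap W)\perp\La'$.
It holds on each $Y_t$ by \eqref{eqn:div} and \eqref{eqn:qdiv}.
It holds between $Y_t$ and $M$ because $pY_t\subset M$.
It holds between $Y_t$ and $p^{-1}ge_i$ because $ge_i$ lies at a single vertex and $b(Y,ge_i)\subset p\Z_p$.
By \eqref{eqn:div} we also have $b(M',K)\subset\Z_p$.

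Next apply Lemma~\ref{lem:step} to $M'$ and $pb$, with the frame $(p^{-1}e_i,f_i)$ and the submodules $Y\subset K+Y$.
Call the resulting frame $(e_i',f_i')$.
For the new splitting, $c_\eps(Y,K+Y)\subset\Z_p$.
Also $c_\eps(K,K)\subset b(M',K)\subset\Z_p$, since $M'$ is still split.
Define the split lattice
\[
M'' ~:=~ pM'+\textstyle\sum_i\Z_p[G]f_i'+\sum_t(K+Y)_t ~=~ pM'+\La+\sum_t(K+Y)_t.
\]
It is contained in $M'$, and the same four checks show that it is $b$-integral.
The frame $(pe_i',f_i')$ has $W$-parts in $p^2M'\subset pM''$.
It is adapted, because the $C$-parts of $pe_i'-e_i$ and $f_i'-f_i$ lie in $p^2\La'\subset p\La$ and in $p\La'$.
So $(*)$ holds for $K+Y$.
\end{proof}

The process may pile up many summands at one vertex.
They can be removed.

\begin{lem}\label{lem:trim}
Let $M$ be the lattice at $v_i$ in a splitting of $L_p$.
Suppose that $M\otimes\Q_p$ is isomorphic to $(V_i\otimes\Q_p)\oplus\Q_p[G_i]^d$ as a module, with $d>4|G_i|$.
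Then $M$ contains a unimodular scalar plane.
\end{lem}

\begin{proof}
The group $G_i$ acts freely on the vertices other than $v_i$.
So, by the hypothesis on $L$, each of $M/p$ and $V_i/p$ is a summand of the sum of the other with a free $\F_p[G_i]$-module.
By Krull--Schmidt, they differ only by projective summands.
Their classes in the Grothendieck group differ by $d$ copies of $\F_p[G_i]$, and the Cartan map is injective \cite[\S\S15--16]{Serre}.
Hence $M/p\iso V_i/p\oplus\F_p[G_i]^d$.

On the $\F_p$-span of a basis of the free summand, consider the equations $b(e,ge)=0$ and $q_\tau(e)=0$ for $g,\tau\in G_i$.
These are at most $2|G_i|$ quadratic forms in $d$ variables.
By Chevalley's theorem they have a common zero $e\neq0$.
The vectors $ge$ are independent and $M/p$ is nonsingular, so $e$ belongs to a pair in $M/p$.
Lift its plane by Lemma~\ref{lem:hensel}.
\end{proof}

\subsection{Global version}

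A sequence of shifts over $\Q_p$ has a \textbf{class} at each basic edge $\eps$.
It is the sum, in the Grothendieck--Witt group $GW(\Q_p)$, of the spaces shifted across translates of $\eps$, counted with sign according to direction.

Consider the form $V\perp B[G]$ over $\Q_p$, with $B$ nonsingular.
A splitting is \textbf{standard} if it has $B_0$ at $o$ and $V_i\perp B_i[G_i]$ at $v_i$, for a decomposition $B=B_0\perp\cdots\perp B_m$.
Put $d_0:=16+2\sum|G_i|$.
A splitting is \textbf{ample} if it has dimension at least $d_0$ at $o$, and at least $\dim V_i+d_0|G_i|$ at each $v_i$.
For a hyperbolic pair $(e,f)$ in $B$, let $\Omega$ be the group generated by all $E(e,a)$ and $E(f,a)$ as in \eqref{eqn:Eichler}.

\begin{lem}\label{lem:orbit}
Consider two sequences of shifts, through ample splittings, that start at the same standard splitting.
If they have equal classes at each basic edge, then their results differ by an element of $\Omega$.
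\end{lem}

\begin{proof}
A nonsingular space over $\Q_p$ of dimension at least five is isotropic.
With ampleness, this provides the hyperbolic pairs used below.

If $(e',f')$ is a hyperbolic pair in $B$ orthogonal to $(e,f)$, then $E(e,f')E(f,e')$ carries $e$ to $e'$, and similarly an element of $\Omega$ carries $e$ to $f'$.
So the two pairs define the same group.
Any two hyperbolic pairs in $B$ are orthogonal to a third.
Hence $\Omega$ does not depend on the pair, and it is normalized by every isometry that fixes a hyperbolic pair in $B$.

Suppose $w$ and $u$ are scalar vectors of equal norm $\kappa\neq0$, orthogonal to $(e,f)$, with $h(w,u)\in\Q_p$.
Then
\begin{equation}\label{eqn:swap}
E(e,u/\kappa)\,E(f,u-w)\,E(e,-w/\kappa) ~\in~ \Omega \qquad\text{carries $w$ to $u$.}
\end{equation}

For anisotropic $u\in B$, let $s_u(g)$ be the isometry that fixes $u^\perp$ and sends $u$ to $gu$.
It normalizes $\Omega$.
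By \eqref{eqn:swap}, modulo $\Omega$ it depends only on $g$ and the norm of $u$.
Choosing orthogonal vectors, we see that these isometries commute modulo $\Omega$.
For orthogonal $u$ and $u'$, the product $s_u(g)s_{u'}(g)$ depends only on their span.
By Witt's chain equivalence theorem, $\gens{b(u,u)}\longmapsto s_u(g_j)\Omega$ extends to a homomorphism on $GW(\Q_p)$.

We may assume that each shift moves a line.
We claim that every splitting in the sequence is $\omega s\sigma$, where $\omega\in\Omega$, $s$ is a product of isometries $s_u(g_j)^{\pm1}$, and $\sigma$ is standard.
By induction, it suffices to examine one shift of a standard $\sigma$.
A shift from $o$ to $v_i$ gives a standard splitting.
A shift of $u$ from $o$ to $g_j^{\pm1}o$ gives $s_u(g_j)^{\mp1}\sigma$.
For a shift of $w$ from $v_i$ to $o$, choose a copy of $H^2$ in $B_i$ orthogonal to $w$.
In it choose a hyperbolic pair and an orthogonal vector $u$ with the same norm as $w$.
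Then the element \eqref{eqn:swap} preserves $\sigma$, and it converts the shift of $w$ into the shift of $u$, whose result is standard.
This proves the claim.

The classes at the loops determine $s$ modulo $\Omega$.
The other classes determine the isometry types of the spaces $B_i$ of $\sigma$.
By Witt's theorem, two standard splittings with the same types differ by a product of reflections of $B$.
By \eqref{eqn:swap}, each reflection is congruent modulo $\Omega$ to a reflection in a vector of $B_0$, which preserves $\sigma$.
\end{proof}

\begin{lem}\label{lem:witt}
Let $\alpha_p\in GW(\Q_p)$ vanish for almost all $p$.
There is a rational quadratic space $D$ of dimension at most four such that, for all $p$, the Witt class of $D-\alpha_p$ contains an even unimodular $\Z_p$-lattice of rank at most two.
\end{lem}

\begin{proof}
The second residue map $W(\Q)\longra\bigoplus_{p\text{ odd}}W(\F_p)$ is onto, so we can make $D-\alpha_p$ unimodular at all odd primes.
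Adding multiples of $\gens{1}$ and $\gens{2}$ preserves this.
These two forms generate $W(\Q_2)$ together with $\gens{2,6}$, which contains the even unimodular lattice $A_2$.
So we can also meet the condition at $2$.
Add a multiple of $E_8$ to make the signature at most four in absolute value, and take the anisotropic part.
Finally, an even unimodular $\Z_p$-lattice of rank at least three splits off $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algebra}]
Add $k_1+2$ hyperbolic planes to $L$.
By Lemma~\ref{lem:rational}, $L\otimes\Q$ has a standard splitting $\sigma_0$ with all of $B$, including the last two planes, at $o$.
Since $L$ is finitely generated, $\sigma_0$ splits $L_p$ for almost all $p$.
For these primes put $\sigma_p:=\sigma_0$.
For the others, Proposition~\ref{prop:local} gives a sequence of shifts from $\sigma_0$ to some $\sigma_p$ that splits $L_p$.
Write $\alpha_{p,\eps}$ for its classes.
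By Lemma~\ref{lem:trim}, after further shifts we may assume
\begin{equation}\label{eqn:bounded}
-\operatorname{rank}V_i ~\leqslant~ \dim\alpha_{p,[o,v_i]} ~\leqslant~ 4|G_i|.
\end{equation}

Now add to $L$ a reserve of $N$ hyperbolic planes at each of $o,v_1,\ldots,v_m$.
For each basic edge $\eps$, choose $D_\eps$ by Lemma~\ref{lem:witt}.
Embed the $D_\eps$ orthogonally in the rational span of the reserve at $o$.
Shift each across its edge, to get from $\sigma_0$ a rational splitting $\sigma_1$.
Let $\Sigma$ be the finite set of primes at which $\sigma_1$ does not split $L_p$.

For $p\in\Sigma$, write $D_\eps-\alpha_{p,\eps}=U+jH$, with $U$ even unimodular of rank at most two.
Such a $U$ is an orthogonal summand of $H^2$ over $\Z_p$.
Change $\sigma_p$ by shifting $U$ and $j$ hyperbolic planes of the reserve across $\eps$, where $j<0$ means the reverse direction.
It still splits $L_p$.
For $\eps=[o,v_i]$, the number $|j|$ is bounded by \eqref{eqn:bounded}.
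For a loop, one plane can be shifted repeatedly.
So there is an $N$, depending only on $G$ and the $V_i$, for which all these shifts are possible and the unused reserve keeps every splitting ample.
Lemma~\ref{lem:orbit} now gives $\sigma_p=\omega_p\sigma_1$ with $\omega_p\in\Omega$.

Define $\Omega$ by a hyperbolic pair $(e,f)$ of the reserve.
Write each $\omega_p$ as a word in transformations $E(e,a)$ and $E(f,a)$, and concatenate these words.
By the Chinese remainder theorem, replace each vector $a$ in the word of $\omega_p$ by a rational vector that is close to $a$ at $p$, is close to $0$ at the other primes of $\Sigma$, and lies in $2L_q$ for all $q\notin\Sigma$.
We obtain a rational isometry $\omega$ that preserves $L_q$ for $q\notin\Sigma$.
Since $L$ is finitely generated, close approximation also gives $\omega^{-1}L_p=\omega_p^{-1}L_p$ for $p\in\Sigma$.
So $\omega\sigma_1$ splits $L_p$ for every $p$.
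Therefore it splits $L$, and $k=k_1+2+(m+1)N$ works.
\end{proof}

\section{Proofs of the splitting and cancellation theorems}\label{sec:proofs}

\begin{prop}\label{prop:realize}
Let $X$ have fundamental group $G$.
If the form $L=\pi_2(X)$ has a splitting, then $X$ is $s$-cobordant to a connected sum as in Theorem~\ref{thm:main}.
\end{prop}

\begin{proof}
Extend the list of factors by $G_0:=1$ and $G_{m+j}:=\gens{g_j}$.
Put $M_0:=L_o$, $M_i:=L_{v_i}$ for $1\leqslant i\leqslant m$, and $M_{m+j}:=0$.
All the factors are good groups, so sphere embedding and the surgery exact sequence hold for them \cite[Chapters 5, 11]{FQ}.

\emph{Step 1: the fundamental class.}
Let $c: X\longra P$ be the second Postnikov stage.
Its $k$-invariant lies in $H^3(G;L)=\bigoplus H^3(G_i;L)=\bigoplus H^3(G_i;M_i)$, because $L$ is the sum of $M_i$ and a free module over each finite $G_i$.
The components define 2-stage spaces $P_i$ with homotopy groups $G_i$ and $M_i$.
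We may regard $Q:=\bigvee P_i$ as a subspace of $P$, with $(P,Q)$ being 3-connected.
Whitehead products identify
\[
\Pi ~:=~ \pi_4(P,Q) ~=~ \pi_3(Q) ~=~ \textstyle\bigoplus_{\{s,t\}}L_s\otimes L_t,
\]
where the sum is over unordered pairs of distinct vertices.
The only obstruction to deforming $c$ into $Q$ is the image of $c_*[X]$ in $H_4(P,Q)=\Z\otimes_G\Pi$.
The stabilizer of $\{s,t\}$ is trivial or exchanges $s$ and $t$.
So $\Z\otimes_G\Pi$ is a sum of tensor products and symmetric squares of free abelian groups, and it is torsion-free.

Since $G$ is virtually free, $H_4(P;\Q)=\Q\otimes_GH_4(\wt{P})$.
So $c_*[X]$ is represented rationally by a symmetric tensor $\gamma$ in $L\otimes L\otimes\Q$.
The cup product on $H^2_c(\wt{X})=\bigoplus L_t^*$ is then $(\phi,\psi)\longmapsto\sum_g(\phi\otimes\psi)(g\gamma)$.
This pairing is inverse to $b$, so it vanishes on $L_s^*\times L_t^*$ for $s\neq t$.
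Hence $\gamma$ vanishes in $\Q\otimes_G\Pi$.
Therefore $c$ deforms into $Q$.

\emph{Step 2: the summands.}
The class $w_2(X)$ comes from a map $w: P\longra K(\Z/2,2)$.
For $R\subset P$, let $B(R)\longra BSTOP$ be the homotopy pullback of $w|R$ and $w_2$.
By Step 1, $X$ has a normal $B(Q)$-structure.
The topological spin bordism group in dimension three is zero.
So, by Mayer--Vietoris, $X$ is $B(Q)$-bordant to a connected sum $N$ of $B(P_i)$-manifolds $N_i$.
By surgery we make each $N_i\longra B(P_i)$ 2-connected.
Let $K_i$ be its kernel on $\pi_2$.

By \cite[Theorem~2]{Kreck}, there is a homeomorphism $X(r)\iso N(r')$ over $B(P)$.
Comparing the kernels on $\pi_2$, the orthogonal sum of the forms induced from the $K_i$ is stably hyperbolic.
So each $\Z\otimes_{G_i}K_i$ is even and unimodular, say of signature $8a_i$, and $\sum a_i=0$.
Tensoring along the retraction $G\longra G_i$ shows that the sum of $K_i$ with $-a_i$ copies of $E_8[G_i]$ is stably hyperbolic.
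Add $-a_i$ copies of the $E_8$-manifold to $N_i$, stabilize, and surger out the kernel.
We obtain 3-connected maps $X_i\longra P_i$ whose fundamental classes add up to $c_*[X]$ in $H_4(P)$.
The Postnikov stage and the fundamental class determine the oriented homotopy type \cite{BB}.
So there is a homotopy equivalence $X\longra X':=\#_iX_i$ inducing the identity of $G$.

\emph{Step 3: the $s$-cobordism.}
The normal invariant of this equivalence lies in $H^2(X';\Z/2)=\bigoplus H^2(X_i;\Z/2)$.
So it is a connected sum of normal maps to the $X_i$ with zero signature obstruction.
Their surgery obstructions add up to zero in $L_4^h(\Z G)$.
The retractions $G\longra G_i$ show that each one vanishes.
After replacing the $X_i$ by homotopy equivalent manifolds, $X$ is therefore normally bordant to $X'$.
The bordism has an obstruction in $L_5^h(\Z G)$.

The map $\bigoplus L_5^h(\Z G_i)\longra L_5^h(\Z G)$ is onto, for the following standard reasons.
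The reduced $K$-groups in degrees at most zero are additive for free products \cite{Waldhausen}.
So, by the Rothenberg sequences, the cokernel can be computed with decoration $\gens{-\infty}$.
The group $G$ is hyperbolic, so it satisfies the Farrell--Jones conjecture \cite{BL}.
By \cite{LW}, the cokernel is then a sum of terms indexed by the conjugacy classes of maximal infinite virtually cyclic subgroups.
Each such subgroup is $\Z$, which contributes zero, or $\Z/2*\Z/2$, which contributes $\mathrm{UNil}_5(\Z;\Z,\Z)$.
The last group is zero \cite{CD}.

Thus Wall realization on the summands cancels the obstruction, and 5-dimensional surgery gives an $h$-cobordism.
Its torsion lies in $\mathrm{Wh}(G)=\bigoplus\mathrm{Wh}(G_i)$ \cite{Stallings}, so $h$-cobordisms on the summands cancel it.
Finally, $X_{m+j}$ has $\pi_1=\Z$ and $\pi_2=0$, so it is $S^1\times S^3$ \cite[10.7A]{FQ}.
\end{proof}

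\begin{proof}[Proof of Theorem~\ref{thm:main}]
The group $H_4(G)=\bigoplus_{i\leqslant m}H_4(G_i)$ is finite.
For each of its elements, fix a representative $N=N_1\#\cdots\#N_m\#n(S^1\times S^3)$ with $\pi_1(N_i)=G_i$.
Choose the $N$ that represents the class of $X$.
Manifolds with nonspin universal cover are classified stably by this class, the signature and the Kirby--Siebenmann invariant \cite{Kreck}, \cite[Lemma~4.1]{HKT}.
So $X$ and $N$ become homeomorphic over $G$ after connected sum with simply connected manifolds.
Hence Theorem~\ref{thm:algebra} applies to $\pi_2(X)$, with $V_i=\pi_2(N_i)$.
Let $k(G)$ be the largest of the finitely many constants, and apply Proposition~\ref{prop:realize} to $X(k)$.
\end{proof}

Write $jE$ for the sum of $j$ copies of the $E_8$-manifold, with reversed orientation if $j<0$.

\begin{lem}\label{lem:list}
There are an integer $l$ and a finite set $\mathcal{F}$ of 4-manifolds with fundamental group $G$ as follows.
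If $\pi_1(X)=G$, then $X(l)$ is $s$-cobordant over $G$ to $(F\#jE)(t)$ for some $F\in\mathcal{F}$, $j\in\Z$ and $t\geqslant1$.
\end{lem}

\begin{proof}
By Freedman's classification, $(iE\#jE)(1)$ is homeomorphic to $((i+j)E)(u)$ with $1\leqslant u\leqslant8|i|+1$.
So, by Theorem~\ref{thm:main}, it suffices to treat a finite group.
Then there are finitely many normal 1-types, and on each bordism group the signature has finite kernel.
Hence, by \cite{Kreck}, $X$ is stably homeomorphic to $F\#jE$ with $F$ in a fixed finite set.
Since $8|j|\leqslant b_2(X)+b_2(F)$, the difference $\chi(F\#jE)-\chi(X)$ is bounded above.
So, for a fixed $l\geqslant1$, the manifold $X(l)$ has the Euler characteristic of some $(F\#jE)(t)$ with $t\geqslant1$.
Stably homeomorphic manifolds with finite fundamental group and equal Euler characteristics are homeomorphic if one has an $S^2\times S^2$ summand \cite[Theorem~B]{HK}.
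Finally, include in $\mathcal{F}$ each of the finitely many identifications of $\pi_1(F)$ with the group.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cancel}]
Let $(F\#jE)(t)$ and $(F'\#j'E)(t')$ be given by Lemma~\ref{lem:list} for $X$ and $X'$.
Then $F\#iE$ is stably homeomorphic to $F'$, where $i=j-j'$ is determined by the signatures of $F$ and $F'$.
Since $\mathcal{F}$ is finite, $(F\#iE)(r)\iso F'(r')$ with $|i|$, $r$ and $r'$ bounded in terms of $G$.
Adding $(j'E)(1)$ to both sides gives $(F\#jE)(r_1)\iso(F'\#j'E)(r_2)$, with $r_1$ and $r_2$ at most some constant $r_0$.
The Euler characteristics of $X$ and $X'$ agree, so $(F\#jE)(t+r_0)\iso(F'\#j'E)(t'+r_0)$.
Take $k'=l+r_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:embed}]
Let $(F\#jE)(t)$ be given by Lemma~\ref{lem:list} for $X$.
Then $F$ is stably homeomorphic over $G$ to $X\#(-j)E$.
Connected sums can be formed away from $Y$, so some $F(r)$ contains a copy of $Y$ inducing the amalgam.
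Since $\mathcal{F}$ is finite, one value of $r$ works for every $F$ that has this property.
Take $k''=l+r$.
\end{proof}

The argument uses trivial edge groups in Proposition~\ref{prop:field} and finite vertex groups in Lemma~\ref{lem:hensel}.
It does not settle Theorem~\ref{thm:cancel} for all virtually free groups, or for free products of polycyclic groups.

\end{document}
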